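\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Rotund norms and tilings by balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A rotund Banach space of infinite dimension can be a disjoint union of
closed unit balls. We obtain such partitions for midpoint locally
uniformly rotund norms on $\ell_1(\cc)$ which are arbitrarily close to the
usual norm. The centres form a uniformly discrete Chebyshev set. Each norm
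is a weighted $\ell_1$ norm plus a compact Hilbert-space term, and is built
together with the partition. In the opposite direction, a Banach space of
dimension at least two has no tiling by balls if its norm is G\^ateaux
smooth or weakly locally uniformly rotund. This settles the existence
problem for tilings by balls for both rotund and G\^ateaux smooth Banach
spaces.
\end{abstract}
\maketitle

\section{Introduction}

A tiling of a Banach space is a covering by closed convex bodies with
pairwise disjoint interiors. In the plane, round tiles leave gaps between
them, and countably many further round tiles cannot fill these gaps. A
non-separable space has enough room to reach each remaining point from a
new direction. Klee \cite{Klee81} used this to partition $\ell_1(\cc)$,
where $\cc$ is the cardinality of the continuum, into closed unit balls.
His construction relies on the flat faces and the vertices of the $\ell_1$
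ball, which leads to the question whether the balls of a tiling can be
rotund or smooth.

The study of rotund and smooth tiles goes back to \cite{Klee86,KMZ,KT}.
For separable Banach spaces of dimension at least two, Klee, Maluta, and
Zanco \cite{KMZ} excluded rotund tiles, and Klee and Tricot \cite{KT}
excluded bounded smooth ones. Without separability, De Bernardi and
Vesel\'y \cite{DV} excluded bounded Fr\'echet smooth tiles, as well as
balls of a locally uniformly rotund (LUR) norm. They also tiled certain
spaces $\ell_1(\Gamma)$ by LUR bodies, which therefore cannot be the balls
of one norm. De Bernardi, Russo, and Somaglia \cite{DRS} tiled a renormed
non-separable Hilbert space by unit balls. These results leave open whether
a rotund Banach space, or a G\^ateaux smooth one, can be tiled by balls. We
answer both questions. The first answer is positive.

\begin{maintheorem}\label{thm:main}
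For every $\eps\in(0,1)$ there are a norm $N$ on the real space
$\ell_1(\cc)$ and a set $D\subset\ell_1(\cc)$ such that:
\begin{enumerate}
\item $(1-\eps)\|x\|_1\le N(x)\le\|x\|_1$ for every $x\in\ell_1(\cc)$;
\item $N$ is midpoint locally uniformly rotund, and in particular rotund;
\item the closed $N$-balls of radius one with centres in $D$ are pairwise
disjoint and cover $\ell_1(\cc)$.
\end{enumerate}
\end{maintheorem}

Theorem~\ref{thm:main} gives a uniformly discrete Chebyshev set in a rotund
space; see Corollary~\ref{cor:chebyshev}. Koszmider and Szewczak \cite{KS}
recently noted that Klee's examples remained, to their knowledge, the only
source of non-trivial discrete Chebyshev sets. The non-convex Chebyshev
sets in Hilbert spaces constructed in \cite{Cheb} are of a different kind,
since their complements are bounded and convex.

The use of a Hilbert-space term for rotundity follows Draga and Kania \cite{DK}, whose work
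builds on \cite{Draga}. They first produce a unit sphere with many long
segments and then add a weighted Hilbert-space term given by a compact
injective operator. Injectivity removes all segments from the sphere, while
compactness lets the long ones survive asymptotically. A tiling by rotund
balls needs this same combination. In our setting the $\ell_1$ ball already
has the segments, so their enlargement of the ball is not required. We use
\[
 N(x)=\sum_{\alpha<\cc}\bigl(1-\|Te_\alpha\|_2^2\bigr)|x(\alpha)|
       +\frac{\bigl\|T|x|\bigr\|_2^2}{\|x\|_1},
\]
where $T:\ell_1(\cc)\to\ell_2$ is compact and injective. The operator acts
on the modulus $|x|$; Remark~\ref{rem:modulus} explains why. The centres are
chosen by Klee's transfinite procedure, and $Te_\alpha$ is chosen at the
same time as the $\alpha$th centre. The main difficulty is that $Te_\alpha$
is forced whenever the point to be covered is a limit of earlier balls.
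Lemmas~\ref{lem:intersection} and~\ref{lem:potential} keep $T$ injective and
the balls disjoint in spite of these forced choices.

The second answer is negative. We also extend the LUR obstruction of
\cite{DV} to weakly LUR norms, which limits how far Theorem~\ref{thm:main}
can be strengthened.

\begin{maintheorem}\label{thm:obstruction}
Let $X$ be a real Banach space of dimension at least two whose norm is
G\^ateaux smooth or weakly locally uniformly rotund. Then $X$ has no tiling
by closed balls of positive radii.
\end{maintheorem}

No condition is imposed here on the density of $X$, and the radii need not
be equal, bounded, or bounded away from zero.

\section{Preliminaries}

All spaces are real, and balls are closed and have positive radius. A norm
is \emph{rotund} if its unit sphere contains no non-trivial segment. It is
\emph{midpoint locally uniformly rotund} (MLUR) if $\|x\|=1$ and
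$\|x\pm y_n\|\to1$ imply $\|y_n\|\to0$. It is \emph{weakly locally
uniformly rotund} (wLUR) if $\|x\|=\|x_n\|=1$ and $\|x+x_n\|\to2$ imply
$x_n\weakto x$. Each of the last two properties implies rotundity. A set is
\emph{Chebyshev} if every point of the space has exactly one nearest point
in it.

For $x\in\ell_1(\Gamma)$ we write $|x|$ for the coordinatewise modulus, and
$\langle f,x\rangle=\sum_\alpha f(\alpha)x(\alpha)$ for bounded
$f:\Gamma\to\mathbb R$. The unit vectors are denoted by $e_\alpha$, and
$s^+=\max\{s,0\}$.

Two distinct members $B,B'$ of a tiling can be separated: there is
$g\in S_{X^*}$ with $\sup_Bg\le\inf_{B'}g$. If the norm is G\^ateaux smooth
and $x$ lies on the boundary of a ball $B$, then exactly one functional
$n_B(x)\in S_{X^*}$ attains its supremum over $B$ at $x$. By \v Smulyan's
criterion \cite{DGZ}, for $x\in B$ and $g_k\in S_{X^*}$ we then have
\begin{equation}\label{eq:smulyan}
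 \sup\nolimits_Bg_k-g_k(x)\longrightarrow0
 \quad\Longrightarrow\quad
 x\in\partial B\ \text{ and }\ g_k\xrightarrow{\,w^*\,}n_B(x).
\end{equation}

We need two more classical results. The first is the
Br\o ndsted--Rockafellar theorem \cite{BR}. Let $C$ be a closed convex
subset of a Banach space, let $y\in C$, and suppose that
$\sup_Cg-g(y)\le\eta$. Then some functional $g'$ with
$\|g'-g\|\le\sqrt\eta$ attains its supremum over $C$ at a point $x$ with
$\|x-y\|\le\sqrt\eta$. The second is Sierpi\'nski's theorem \cite{Sier}: a
compact interval is not the union of a countable disjoint family of two or
more non-empty closed sets.

A point is \emph{singular} for a tiling if each of its neighbourhoods meets
infinitely many tiles. Such a point is interior to no tile.

\begin{lemma}\label{lem:singular}
Suppose that a G\^ateaux smooth space of dimension at least two is tiled by
balls. Then singular points exist. If $z$ is singular, $B$ is a tile, and
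$x\in\partial B$, then there is a singular point $x'\in\partial B$ with
$n_B(x')=n_B(x)$ and $\|x'-x\|\le4\|z-x\|$.
\end{lemma}
\begin{proof}
Two tiles have opposite normals at a common point, so no point belongs to
three tiles. Put $f=n_B(x)$ and $H=x+\ker f$. A non-singular point of
$B\cap H$ has an open neighbourhood $W$ covered by $B$ and one other tile
$B'$. These two tiles lie on opposite sides of $H$, so both contain
$W\cap H$. Consequently, if $\Delta\subset H$ is convex, $x\in\Delta$, and
$\Delta\cap B$ has no singular point, then connectedness gives
$\Delta\subset B\cap B'$ for a single tile $B'\ne B$. This is impossible for
$\Delta=H$, so singular points exist.

We may assume that $s=\|z-x\|>0$. If the second assertion fails, the above
applies to $\Delta=\{y\in H:\|y-x\|\le4s\}$. In particular, $B$ and $B'$
have radii at least $4s$. Let $v$ be the unit vector pointing from $x$ to
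the centre of $B$, so that $f(v)=-1$ and $x+4sv\in B$. If $\|u\|<4s/3$ and
$f(u)\le0$, then $u=\tau v+k$ with $\tau\ge0$, $k\in\ker f$, and
$\tau+\|k\|\le3\|u\|<4s$. Hence $x+u\in B$ by convexity. Likewise
$x+u\in B'$ when $f(u)\ge0$. Thus $z$ is interior to $B\cup B'$. No third
tile meets this interior, so $z$ is not singular, a contradiction.
\end{proof}

\section{A compact perturbation of the $\ell_1$ norm}

Let $0<\eps\le1/4$, and put
\[
 w_j=\eps2^{-j^2},\qquad
 Q=\{z\in\ell_2:0\le z(j)\le w_j\text{ for all }j\ge1\}.
\]
The set $Q$ is compact and convex, its diameter is at most $\eps$, and
$\sum_jj^2w_j^2\le1$. A family $(\varphi_\alpha)_{\alpha\in\Gamma}$ in $Q$
determines a compact operator $T:\ell_1(\Gamma)\to\ell_2$ by
$Te_\alpha=\varphi_\alpha$. For non-zero $\mu\ge0$ in $\ell_1(\Gamma)$, let
$b(\mu)=T\mu/\|\mu\|_1\in Q$. Define
\begin{equation}\label{eq:N}
 N(x)=\max_{z\in Q}\sum_{\alpha\in\Gamma}
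       \bigl(1-\|\varphi_\alpha-z\|_2^2\bigr)|x(\alpha)|.
\end{equation}
For $x\ne0$ the maximum is attained at $z=b(|x|)$, which gives the formula
in the introduction. Note that $N(x)$ depends only on those
$\varphi_\alpha$ for which $x(\alpha)\ne0$.

\begin{lemma}\label{lem:norm}
The function $N$ is a norm with $N(e_\alpha)=1$, $N(x)=N(|x|)$, and
$(1-\eps^2)\|x\|_1\le N(x)\le\|x\|_1$. If $\mu,\nu\ge0$,
$m=\|\mu\|_1$, and $n=\|\nu\|_1$, then
\begin{equation}\label{eq:monotone}
 N(\mu)+n/2\le N(\mu+\nu)\le N(\mu)+n,
\end{equation}
and, when $m,n>0$,
\begin{equation}\label{eq:deficit}
 N(\mu+\nu)=N(\mu)+N(\nu)-\frac{mn}{m+n}\|b(\mu)-b(\nu)\|_2^2.
\end{equation}
If $T$ is injective, then $N$ is MLUR.
\end{lemma}
\begin{proof}
By \eqref{eq:N}, $N$ is a maximum of weighted $\ell_1$ norms with weights
in $[1-\eps^2,1]$. This gives everything up to and including
\eqref{eq:monotone}. Identity \eqref{eq:deficit} follows by expanding
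$N(\mu)=\sum_\alpha(1-\|\varphi_\alpha\|_2^2)\mu(\alpha)+m\|b(\mu)\|_2^2$.

Let $T$ be injective, and suppose that $N(x)=N(y)=1$ and $N(x+y)=2$. By
\eqref{eq:monotone}, $|x+y|=|x|+|y|$. By \eqref{eq:deficit},
$b(|x|)=b(|y|)$, so $|x|$ and $|y|$ are proportional and therefore equal.
Hence $x=y$, and $N$ is rotund.

Now let $N(x)=1$ and $N(x\pm y_n)\to1$. Since
$|x+y_n|+|x-y_n|=2|x|+2(|y_n|-|x|)^+$, inequality \eqref{eq:monotone} gives
\[
 N(x+y_n)+N(x-y_n)\ge2+\bigl\|(|y_n|-|x|)^+\bigr\|_1.
\]
Thus the distance from $y_n$ to the compact set $\{y:|y|\le|x|\}$ tends to
zero. Every cluster point $y$ of $(y_n)$ satisfies $N(x\pm y)=1$, and so
$y=0$ by rotundity. Therefore $y_n\to0$.
\end{proof}

Through \eqref{eq:deficit}, the problem of placing a new ball among old ones
becomes an intersection problem for balls in $\ell_2$. The first step of the
next proof is the minimisation argument behind Kirszbraun's theorem; see
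Minty \cite{Minty}. The remaining steps use the thinness of $Q$ to gain some
freedom in the choice of the common point.

\begin{lemma}\label{lem:intersection}
The following holds if $\eps$ is below an absolute constant. Let $I$ be a
non-empty set, and let $b_i\in Q$ and $R_i\le2\eps$ $(i\in I)$ satisfy
$r:=\inf_iR_i>0$ and
\[
 E(i,k):=R_i^2+R_k^2-\|b_i-b_k\|_2^2\ge0\qquad(i,k\in I).
\]
Put $t=r^{7/4}$. There is a finitely supported probability vector $\lambda$
on $I$ such that $\sum_k\lambda_kR_k^2\le t$ and
\begin{equation}\label{eq:slack}
 R_i^2-\|z-b_i\|_2^2\ge
 \Bigl(\sum_k\lambda_k\min\{E(i,k),R_i^4/2\}-2r^2\Bigr)^+
 +\frac{t\sqrt{R_i}}{10}
\end{equation}
whenever $i\in I$ and $\|z-\sum_k\lambda_kb_k\|_2\le t$.
\end{lemma}
\begin{proof}
The letter $C$ denotes absolute constants. For a dyadic number $\rho$, the
points $b_i$ with $\rho/2<R_i\le\rho$ form a set of diameter at most
$2\rho$. Let $n$ be least with $2^{-n^2}\le\rho/8$. The coordinates beyond
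the $n$th contribute at most $\rho/8$ to any distance in $Q$. A volume
estimate in $\mathbb R^n$ therefore splits these indices into at most
$C^n\le C\rho^{-1/16}$ classes, within each of which
$\|b_i-b_k\|_2\le\rho/2$. We call each non-empty class $P$ a \emph{cell} of
size $\rho_P=\rho$. Then $r\le\rho_P\le4\eps$, the number $L$ of cells is at
most $Cr^{-1/16}$, and
\begin{equation}\label{eq:cell}
 E(i,k)\ge\rho_P^2/4\qquad(i,k\in P).
\end{equation}
For $s>0$ and $1/2\le p\le3$, summing geometric series gives
\begin{equation}\label{eq:sums}
 \sum_{\rho_P\ge s}\rho_P^{-p}\le Cs^{-p-1/16},\qquad
 \sum_{\rho_P\le s}\rho_P^{p}\le Cs^{p-1/16}.
\end{equation}

We first find a common point of the balls. Take a finite set $I_0\subset I$
for which the pairs $(b_i,R_i)$, $i\in I_0$, are $\eta$-dense among all such
pairs. Let $\lambda^0$ minimise $\frac12\sum_{i,k}\lambda_i\lambda_kE(i,k)$
over the probability vectors on $I_0$, and let $\Phi$ be the minimum. Put
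\[
 b^0=\sum_k\lambda^0_kb_k,\qquad y_i=b_i-b^0,\qquad
 \kappa_i=R_i^2-\|y_i\|_2^2.
\]
Expanding the squares gives, for all $i,k\in I$,
\begin{equation}\label{eq:identities}
 \sum_l\lambda^0_lE(i,l)=\kappa_i+\Phi,\qquad
 2\langle y_i,y_k\rangle=E(i,k)-\kappa_i-\kappa_k.
\end{equation}
By minimality, the first sum is at least $2\Phi$ for $i\in I_0$, with
equality on the support of $\lambda^0$. So $\kappa_i\ge\Phi$ on $I_0$.
Moreover, $r^2/(8L)\le\Phi\le\min_{I_0}R_i^2$, where the lower bound comes
from \eqref{eq:cell} and does not depend on $\eta$. Fix $\eta$ so small that
$\Phi\le2r^2$ and $\kappa_i\ge0$ for all $i\in I$. The equality on the
support and \eqref{eq:cell} give $\lambda^0(P)\rho_P^2\le16r^2$ for each
cell. Hence $\sum_k\lambda^0_kR_k^2\le Cr^{31/16}$.

Next we move this point towards the centres of the nearly tight
constraints. Call $P$ \emph{critical} if it contains an index $i_P$ with
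$\kappa_{i_P}\le\rho_P^4+t\rho_P^{1/2}$, and fix one such index. From now on,
sums over $P$ run over the critical cells. Put
\[
 \tau_P=t\rho_P^{-3/2},\qquad \tau=\sum_P\tau_P,\qquad
 \lambda=(1-\tau)\lambda^0+\sum_P\tau_P\delta_{i_P}.
\]
For small $\eps$, \eqref{eq:sums} gives $\tau\le Cr^{3/16}\le1/2$ and
$\sum_k\lambda_kR_k^2\le Ct(r^{3/16}+\eps^{7/16})\le t$.
A point $z$ as in the statement satisfies
\[
 z-b^0=\sum_P\tau_Py_{i_P}+v,\qquad \|v\|_2\le t.
\]
Since $\|y_{i_P}\|_2\le\rho_P$, we have
$\|z-b^0\|_2^2\le Ct^2r^{-9/8}=Ctr^{5/8}$.

Fix $i$, lying in a cell of size $\rho$. Let $\sum'$ denote summation over
the critical cells with $\rho_P\le\sqrt\rho$, let $\sum''$ denote summation
over the other critical cells, and put $\tau'=\sum'\tau_P$. By
\eqref{eq:sums},
\[
 \rho\sum\nolimits''\tau_P\rho_P\le Ct\rho^{23/32},\qquad
 \rho^4\sum\nolimits''\tau_P\le Ct\rho^3,\qquad
 \sum\nolimits'\tau_P\kappa_{i_P}\le Ct(\rho^{39/32}+r^{11/16}).
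\]
All three quantities are at most $Ct\rho^{5/8}$. The left side of
\eqref{eq:slack} is
\[
 S=\kappa_i+2\langle y_i,z-b^0\rangle-\|z-b^0\|_2^2.
\]
Apply the second identity in \eqref{eq:identities} to the terms of $\sum'$,
and the Cauchy--Schwarz inequality to $v$ and to the terms of $\sum''$. This
yields
\begin{equation}\label{eq:S}
 S\ge(1-\tau')\kappa_i+\sum\nolimits'\tau_PE(i,i_P)-Ct\rho^{5/8}.
\end{equation}

If the cell of $i$ is not critical, then
$S\ge\rho^4/2+t\rho^{1/2}/2-Ct\rho^{5/8}$, which implies \eqref{eq:slack}
for small $\eps$. Suppose that it is critical, and write
$E^*(k)=\min\{E(i,k),R_i^4/2\}$. This cell occurs in $\sum'$. By
\eqref{eq:cell}, replacing $E$ by $E^*$ lowers its term by at least
$t\rho^{-3/2}(\rho^2/4-\rho^4/2)\ge t\rho^{1/2}/5$. Thus
\[
 S\ge\Bigl[(1-\tau')\kappa_i+\sum\nolimits'\tau_PE^*(i_P)\Bigr]
      +t\rho^{1/2}/5-Ct\rho^{5/8}.
\]
The bracket is non-negative. By \eqref{eq:identities} we have
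$\kappa_i\ge\sum_k\lambda_k^0E^*(k)-2r^2$, so the bracket is also at least
$\sum_k\lambda_kE^*(k)-2r^2-\rho^4\sum''\tau_P$. Again \eqref{eq:slack}
follows for small $\eps$.
\end{proof}

\section{The construction and its consequences}

Fix $\eps$ small enough for Lemma~\ref{lem:intersection}. We regard $\cc$ as
an initial ordinal, put $X=\ell_1(\cc)$, and let $X_\alpha$ consist of the
vectors supported in $[0,\alpha)$. As $\cc$ has uncountable cofinality,
$X=\bigcup_{\alpha<\cc}X_\alpha$. Fix a well-ordering of $X$ of type $\cc$.

Countably many continuous functionals $\psi_1,\psi_2,\ldots$ separate the
points of $X$: identify $\cc$ with $\mathbb R$ and sum the coordinates over
rational intervals. Let $(G_j)_{j\ge1}$ list the indicator functions of the
sets
\[
 \{x:(\psi_1(x),\ldots,\psi_n(x))\in U\},\qquad
 U\subset\mathbb R^n\text{ an open rational box},\quad n\ge1,
\]
with each function repeated infinitely often. Given finitely many distinct
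points of $X$, some $G_j$ equals one near the first of them and zero near
the others.

We choose $x_\alpha\in X_\alpha$ and $\varphi_\alpha\in Q$ by recursion on
$\alpha<\cc$. With $N$ as in \eqref{eq:N}, write
\[
 d_\gamma=x_\gamma+e_\gamma,\qquad
 a_\gamma(y)=N(y-d_\gamma)-1,\qquad
 Z(\gamma,\gamma')=N(d_\gamma-d_{\gamma'})-2\quad(\gamma\ne\gamma'),
\]
and set $Z(\gamma,\gamma)=+\infty$. The $\gamma$th ball is
$\{y:a_\gamma(y)\le0\}$, and it contains $x_\gamma$. The recursion will
maintain $Z\ge0$. By \eqref{eq:monotone},
$N(y-d_\gamma)\ge|1-y(\gamma)|+\frac12(\|y-x_\gamma\|_1-|y(\gamma)|)$, so
\begin{equation}\label{eq:base}
 \|y-x_\gamma\|_1\le2a_\gamma(y)+3y(\gamma)^+.
\end{equation}

Suppose that the choices have been made below $\alpha$, so that $N$ is
defined on $X_\alpha$. Let $x_\alpha$ be the first vector of $X_\alpha$ with
$a_\gamma(x_\alpha)>0$ for all $\gamma<\alpha$. Such vectors exist. Indeed,
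$x_0=0$, and for $\alpha>0$ inequality \eqref{eq:base} shows that any
negative multiple of $e_0$ different from all earlier $x_\gamma$ qualifies.
For $\gamma<\alpha$ put
\[
 \mu_\gamma=|x_\alpha-d_\gamma|,\qquad m_\gamma=\|\mu_\gamma\|_1>1,\qquad
 b_\gamma=b(\mu_\gamma),\qquad
 R_\gamma^2=(1+1/m_\gamma)\,a_\gamma(x_\alpha).
\]
The dependence of these objects on $\alpha$ is suppressed. Since
$|d_\gamma-d_{\gamma'}|\le\mu_\gamma+\mu_{\gamma'}$, identity
\eqref{eq:deficit} gives, for $\gamma\ne\gamma'$,
\[
 \|b_\gamma-b_{\gamma'}\|_2^2\le
 \Bigl(\frac1{m_\gamma}+\frac1{m_{\gamma'}}\Bigr)
 \bigl(a_\gamma(x_\alpha)+a_{\gamma'}(x_\alpha)-Z(\gamma,\gamma')\bigr).
\]
With $E$ as in Lemma~\ref{lem:intersection}, it follows that
$E(\gamma,\gamma')\ge(1/m_\gamma+1/m_{\gamma'})Z(\gamma,\gamma')
+(1-1/m_{\gamma'})a_\gamma(x_\alpha)$. Hence
\begin{equation}\label{eq:E-Z}
 E(\gamma,\gamma')\ge(1+1/m_\gamma)
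 \min\{Z(\gamma,\gamma'),a_\gamma(x_\alpha)\}\ge0,
\end{equation}
and this also holds for $\gamma=\gamma'$. Whichever $\varphi_\alpha\in Q$ we
choose, we have $|d_\alpha-d_\gamma|=\mu_\gamma+e_\alpha$, so
\eqref{eq:deficit} gives
\begin{equation}\label{eq:Z}
 Z(\alpha,\gamma)=
 \frac{R_\gamma^2-\|\varphi_\alpha-b_\gamma\|_2^2}{1+1/m_\gamma}.
\end{equation}
Let $I=\{\gamma<\alpha:R_\gamma\le2\eps\}$. For $\gamma<\alpha$ outside $I$
we automatically have $Z(\alpha,\gamma)\ge\eps^2$. There are three cases.
\begin{itemize}
\item If $I$ is empty, call $\alpha$ \emph{remote} and put
$\varphi_\alpha(j)=w_jG_j(x_\alpha)$.
\item If $I$ is non-empty and $r=\inf_IR_\gamma>0$, call $\alpha$
\emph{near}. Take $t$ and $\lambda$ from Lemma~\ref{lem:intersection}, put
$\theta_j=\min\{1,jt\}$, and define
\begin{equation}\label{eq:near}
 \varphi_\alpha(j)=(1-\theta_j)\sum_\gamma\lambda_\gamma b_\gamma(j)
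                   +\theta_jw_jG_j(x_\alpha).
\end{equation}
Then $\|\varphi_\alpha-\sum_\gamma\lambda_\gamma b_\gamma\|_2\le t$, so
\eqref{eq:slack} holds for $z=\varphi_\alpha$.
\item If $\inf_IR_\gamma=0$, call $\alpha$ \emph{adherent}. Since $E\ge0$,
the points $b_\gamma$ converge as $R_\gamma\to0$. Let $\varphi_\alpha$ be
their limit. Then $\|\varphi_\alpha-b_\gamma\|_2\le R_\gamma$ for all
$\gamma<\alpha$.
\end{itemize}
In each case $\varphi_\alpha\in Q$ and $Z(\alpha,\gamma)\ge0$ for
$\gamma<\alpha$. This completes the recursion. We must show that $T$ is
injective and that $Z>0$.

\begin{lemma}\label{lem:adherent}
Let $\alpha$ be adherent, and let $\gamma_n<\alpha$ satisfy
$a_{\gamma_n}(x_\alpha)\to0$. Then $(\gamma_n)$ eventually leaves each
finite set, $x_{\gamma_n}\to x_\alpha$, and
$\varphi_{\gamma_n}\to\varphi_\alpha$. For every $y\in X$,
\[
 |y-d_{\gamma_n}|-e_{\gamma_n}\longrightarrow|y-x_\alpha|,\qquad
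 N(y-d_{\gamma_n})\longrightarrow N(|y-x_\alpha|+e_\alpha).
\]
In particular, $Z(\gamma_n,\gamma)\to Z(\alpha,\gamma)$ for each
$\gamma<\alpha$.
\end{lemma}
\begin{proof}
The first assertion holds because every $a_\gamma(x_\alpha)$ with
$\gamma<\alpha$ is positive. Thus $y(\gamma_n)\to0$ for all $y\in X$, and
\eqref{eq:base} gives $x_{\gamma_n}\to x_\alpha$. The first displayed limit
follows. For $y=x_\alpha$ it reads $\mu_{\gamma_n}-e_{\gamma_n}\to0$, so
$b_{\gamma_n}-\varphi_{\gamma_n}\to0$ and
$\varphi_{\gamma_n}\to\varphi_\alpha$. The second displayed limit now
follows from \eqref{eq:deficit}. For the last assertion take $y=d_\gamma$.
\end{proof}

\begin{lemma}\label{lem:inherit}
If $\alpha$ is not adherent, then $\inf_{\gamma<\alpha}Z(\alpha,\gamma)>0$.
Moreover, for each $A>0$ there is $c(A)>0$ such that
\[
 Z(\alpha,\alpha')\ge
 \sum_\gamma\lambda_\gamma\min\{Z(\gamma,\alpha'),\sigma\}+c(A)t
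\]
whenever $\alpha$ is near, $\alpha'<\alpha$, $a_{\alpha'}(x_\alpha)\ge A$,
and $0\le\sigma\le c(A)$.
\end{lemma}
\begin{proof}
Both assertions are clear for indices outside $I$, provided that
$c(A)\le\eps^2/2$. For $\gamma\in I$, \eqref{eq:slack} and \eqref{eq:Z} give
$Z(\alpha,\gamma)\ge t\sqrt r/20$, which proves the first assertion. If
$\alpha'\in I$ and $\sigma\le\min\{A,A^2/4\}$, then \eqref{eq:slack},
\eqref{eq:E-Z}, and \eqref{eq:Z} give
\[
 Z(\alpha,\alpha')\ge
 \Bigl(\sum_\gamma\lambda_\gamma\min\{Z(\gamma,\alpha'),\sigma\}-2r^2\Bigr)^+
 +\frac{tA^{1/4}}{20}.
\]
If $r\le80^{-4}A$, half of the last term absorbs $2r^2=2tr^{1/4}$.
Otherwise $t$ is bounded below in terms of $A$, so half of the last term
exceeds $\sigma$ once $c(A)$ is small enough.
\end{proof}

The next lemma lets us localise transfinite inductions around a given
point.

\begin{lemma}\label{lem:potential}
Let $y\in X$, let $F\subset\cc$ be finite, and let $f:\cc\to[0,1/4]$. Put
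\[
 h(\alpha)=a_\alpha(y)-\langle f,|y-d_\alpha|\rangle
           +2\sum_{\gamma\le\alpha,\ \gamma\notin F}|y(\gamma)|.
\]
For $\alpha\notin F$ the following hold.
\begin{enumerate}
\item $h(\alpha)\ge\frac14\|y-x_\alpha\|_1-f(\alpha)$.
\item If $\alpha$ is near, then
\[
 h(\alpha)\ge\sum_\gamma\lambda_\gamma h(\gamma)-2t
 +\sum_\gamma\lambda_\gamma\langle f,\mu_\gamma\rangle-f(\alpha).
\]
\item If $\alpha$ and $(\gamma_n)$ are as in Lemma~\ref{lem:adherent} and
$f(\gamma_n)\to f(\alpha)$, then $h(\alpha)\ge\limsup_nh(\gamma_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\mu\ge0$ put $M(\mu)=N(\mu)-1-\langle f,\mu\rangle$. By
\eqref{eq:monotone}, adding $\mu'\ge0$ to $\mu$ increases $M$ by at least
$\|\mu'\|_1/4$ and at most $\|\mu'\|_1$. Let $\nu=|y-x_\alpha|$. The vector
$\nu+e_\alpha-|y-d_\alpha|$ is non-negative and has $\ell_1$ norm at most
$2|y(\alpha)|$. Since $\alpha\notin F$, we get
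\begin{equation}\label{eq:h}
 h(\alpha)\ge M(\nu+e_\alpha)
              +2\sum_{\gamma<\alpha,\ \gamma\notin F}|y(\gamma)|.
\end{equation}
As $M(e_\alpha)=-f(\alpha)$, this gives (1). Under the hypotheses of (3),
Lemma~\ref{lem:adherent} gives $M(|y-d_{\gamma_n}|)\to M(\nu+e_\alpha)$, so
(3) follows too.

For (2), we claim that
\begin{equation}\label{eq:jensen}
 \sum_\gamma\lambda_\gamma N(\nu+\mu_\gamma)\le N(\nu+e_\alpha)+2t.
\end{equation}
We have $\sum_\gamma\lambda_\gamma N(\mu_\gamma)
\le1+\sum_\gamma\lambda_\gamma R_\gamma^2\le1+t$, which settles the case
$\nu=0$. Otherwise put $k=\|\nu\|_1/(1+\|\nu\|_1)$. By \eqref{eq:deficit},
the inequality $m_\gamma\ge1$, and convexity, the left side of
\eqref{eq:jensen} is at most
\[
 N(\nu)+1+t-k\Bigl\|b(\nu)-\sum_\gamma\lambda_\gamma b_\gamma\Bigr\|_2^2.
\]
Replacing $\sum_\gamma\lambda_\gamma b_\gamma$ by $\varphi_\alpha$ changes
this by at most $2\eps t$, which proves \eqref{eq:jensen}. Finally,
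$\nu+\mu_\gamma\ge|y-d_\gamma|$ gives $M(\nu+\mu_\gamma)\ge M(|y-d_\gamma|)$.
Together with \eqref{eq:h} and \eqref{eq:jensen}, this yields (2).
\end{proof}

\begin{lemma}\label{lem:injective}
The operator $T$ is injective.
\end{lemma}
\begin{proof}
Put $g_j(\alpha)=\varphi_\alpha(j)/w_j\in[0,1]$. Fix one of the listed
functions $G$, and let $J=\{j:G_j=G\}$. We prove by induction on $\beta$
that
\begin{equation}\label{eq:recover}
 \lim_{j\in J}g_j(\beta)=G(x_\beta)
 \quad\text{if $G$ is constant near $x_\beta$.}
\end{equation}
If $\beta$ is remote or near, then $g_j(\beta)=G(x_\beta)$ for all large
$j\in J$. So let $\beta$ be adherent, and write $x=x_\beta$.

Take $\delta\in(0,1)$ so small that $G$ is constant on an open set
containing $\{y:\|y-x\|_1\le\delta\}$. By Lemma~\ref{lem:adherent}, there is
$\eta\in(0,\delta]$ such that $\alpha<\beta$ and $a_\alpha(x)<\eta$ imply
$\|x-x_\alpha\|_1\le\delta$. Choose a finite $F\subset[0,\beta)$ with
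$2\sum_{\gamma\notin F}|x(\gamma)|\le\eta\delta/2$. For $j\in J$, put
$g=g_j$ if $G(x)=0$ and $g=1-g_j$ if $G(x)=1$. By the induction hypothesis,
every sufficiently large $j\in J$ satisfies $j\ge8/(\eta\delta)$ and
\[
 g(\alpha)\le\delta
 \quad\text{for all $\alpha\in F$ with $\|x-x_\alpha\|_1\le\delta$.}
\]
Fix such a $j$, and define $h$ as in Lemma~\ref{lem:potential} with $y=x$
and $f=\eta g/4$. By a second induction we show that
\begin{equation}\label{eq:barrier}
 h(\alpha)\ge-\eta\delta/2\qquad(\alpha<\beta).
\end{equation}

First let $\alpha\in F$. If $a_\alpha(x)\ge\eta$, then
$\langle f,|x-d_\alpha|\rangle\le\frac\eta2(1+a_\alpha(x))\le a_\alpha(x)$.
If $a_\alpha(x)<\eta$, then
$\langle f,|x-d_\alpha|\rangle
\le\frac\eta4(g(\alpha)+\|x-x_\alpha\|_1)\le\eta\delta/2$.
Since $a_\alpha(x)>0$, \eqref{eq:barrier} holds in both cases.

Now let $\alpha\notin F$. If $\|x-x_\alpha\|_1>\delta$ or
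$g(\alpha)\le\delta$, use Lemma~\ref{lem:potential}(1). Otherwise
$G(x_\alpha)=G(x)$ and $g(\alpha)>\delta$, so $\alpha$ is not remote. If it
is adherent, use Lemma~\ref{lem:potential}(3), which applies because
$\varphi_{\gamma_n}\to\varphi_\alpha$. If it is near, then \eqref{eq:near}
gives
\[
 \delta<g(\alpha)
 =(1-\theta_j)\sum_\gamma\lambda_\gamma
   \frac{\langle g,\mu_\gamma\rangle}{m_\gamma}
 \le(1-\theta_j)\sum_\gamma\lambda_\gamma\langle g,\mu_\gamma\rangle.
\]
Thus $\theta_j=jt<1$, and
$\sum_\gamma\lambda_\gamma\langle f,\mu_\gamma\rangle-f(\alpha)
\ge jt\eta\delta/4\ge2t$. Lemma~\ref{lem:potential}(2) gives
$h(\alpha)\ge\sum_\gamma\lambda_\gamma h(\gamma)$, and \eqref{eq:barrier} is
proved.

Choose $\gamma_n<\beta$ with $a_{\gamma_n}(x)\to0$. By
Lemma~\ref{lem:adherent} and \eqref{eq:barrier},
\[
 -\eta\delta/2\le\limsup_nh(\gamma_n)\le-\eta g(\beta)/4+\eta\delta/2.
\]
Hence $|g_j(\beta)-G(x)|=g(\beta)\le4\delta$. This proves
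\eqref{eq:recover}.

Suppose now that $Tu=0$, so that $\langle g_j,u\rangle=0$ for every $j$. Fix
$\beta$ and a finite set $S\subset\cc$ containing it. The points $x_\alpha$
are distinct, so we can choose $G$ equal to one near $x_\beta$ and to zero
near $x_\alpha$ for $\alpha\in S\setminus\{\beta\}$. Then \eqref{eq:recover}
gives $|u(\beta)|\le\sum_{\alpha\notin S}|u(\alpha)|$. As $S$ is arbitrary,
$u(\beta)=0$.
\end{proof}

By the choice of $x_\xi$ when $\gamma<\xi$, and by \eqref{eq:base} when
$\gamma>\xi$, we have
\begin{equation}\label{eq:positive}
 a_\xi(x_\xi)=0,\qquad a_\gamma(x_\xi)>0\quad(\gamma\ne\xi).
\end{equation}

\begin{lemma}\label{lem:disjoint}
Let $\beta<\cc$, let $y$ be one of the points $x_\xi$, and let
$0<\rho<a_\beta(y)/4$. Then the numbers $Z(\beta,\gamma)$ with
$\gamma<\beta$ and $a_\gamma(y)\le\rho$ are bounded away from zero.
\end{lemma}
\begin{proof}
We use induction on $\beta$, for all $y$ and $\rho$ simultaneously. By
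Lemma~\ref{lem:inherit} we may assume that $\beta$ is adherent. Put
$x=x_\beta$ and choose $\rho<\rho_1<\rho_2<a_\beta(y)/4$. Since
$|y-x|+e_\beta\ge|y-d_\beta|$, Lemma~\ref{lem:adherent} provides $\delta>0$
such that
\begin{equation}\label{eq:apart}
 \gamma<\beta,\quad a_\gamma(x)\le5\delta
 \quad\Longrightarrow\quad a_\gamma(y)>4\rho_2.
\end{equation}
Choose a finite set $F\subset\cc$ for which
\[
 \omega:=\frac2\delta\sum_{\gamma\notin F}|x(\gamma)|
 +\frac1{\rho_1}\Bigl(\rho+2\sum_{\gamma\notin F}|y(\gamma)|\Bigr)<1.
\]
Let $h_x$ and $h_y$ be the functions of Lemma~\ref{lem:potential} for the
points $x$ and $y$, with this $F$ and with $f=0$. Put $p=h_x/\delta$ and
$q=h_y/\rho_1$. Both are non-negative by \eqref{eq:positive}.

Let $A=\min\{\delta,4(\rho_2-\rho_1)\}$, and take $\sigma>0$ with
$\sigma\le\min\{\eps^2,c(A)\}$ and $2\sigma\le c(A)\min\{\delta,\rho_1\}$.
By the induction hypothesis and the finiteness of $F$, we may also require
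that $Z(\zeta,\gamma)\ge\sigma$ whenever $\gamma<\zeta<\beta$, $\zeta\in F$,
and
\begin{equation}\label{eq:terminal}
 \bigl(a_\zeta(y)>4\rho_1\text{ and }a_\gamma(y)\le\rho_1\bigr)
 \quad\text{or}\quad
 \bigl(a_\zeta(x)>4\delta\text{ and }a_\gamma(x)\le\delta\bigr).
\end{equation}
We prove, by induction on $\max\{\alpha,\alpha'\}$, that
\begin{equation}\label{eq:two}
 Z(\alpha,\alpha')\ge\sigma\bigl(1-p(\alpha)-q(\alpha')\bigr)
 \qquad(\alpha,\alpha'<\beta).
\end{equation}
We may assume that $\alpha\ne\alpha'$ and $p(\alpha),q(\alpha')<1$. Then
$a_\alpha(x)<\delta$ and $a_{\alpha'}(y)<\rho_1$, and \eqref{eq:apart} gives
$a_\alpha(y)>4\rho_2$ and $a_{\alpha'}(x)>5\delta$. If the larger index lies
in $F$, then \eqref{eq:terminal} applies. If it is remote, then
$Z(\alpha,\alpha')\ge\eps^2$. Assume that neither is the case.

Suppose that $\alpha>\alpha'$. If $\alpha$ is adherent, apply \eqref{eq:two}
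to the pairs $(\gamma_n,\alpha')$ and pass to the limit, using
Lemmas~\ref{lem:adherent} and~\ref{lem:potential}(3). If $\alpha$ is near,
then $\|x-x_\alpha\|_1<4\delta$ by Lemma~\ref{lem:potential}(1), so
$a_{\alpha'}(x_\alpha)>\delta\ge A$. Lemma~\ref{lem:inherit}, the
non-negativity of $p$ and $q$, and Lemma~\ref{lem:potential}(2) now give
\[
 \begin{split}
 Z(\alpha,\alpha')
 &\ge\sigma\Bigl(1-\sum_\gamma\lambda_\gamma p(\gamma)-q(\alpha')\Bigr)+c(A)t\\
 &\ge\sigma\bigl(1-p(\alpha)-q(\alpha')\bigr)
      +\bigl(c(A)-2\sigma/\delta\bigr)t,
 \end{split}
\]
and the last term is non-negative. If $\alpha'>\alpha$, the same argument
applies to $\alpha'$, with $q$ and $\rho_1$ in place of $p$ and $\delta$.
Here $\|y-x_{\alpha'}\|_1<4\rho_1$, so
$a_\alpha(x_{\alpha'})>4(\rho_2-\rho_1)\ge A$. This proves \eqref{eq:two}.

Finally, let $\gamma<\beta$ satisfy $a_\gamma(y)\le\rho$, and choose
$\gamma_n<\beta$ with $a_{\gamma_n}(x)\to0$. Then
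$\limsup_np(\gamma_n)+q(\gamma)\le\omega$, and therefore
$Z(\beta,\gamma)=\lim_nZ(\gamma_n,\gamma)\ge\sigma(1-\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat small $\eps$. Let $N$ be the norm constructed above,
and let $D=\{d_\alpha:\alpha<\cc\}$. Assertions (1) and (2) follow from
Lemmas~\ref{lem:norm} and~\ref{lem:injective}. For $\gamma<\beta$,
Lemma~\ref{lem:disjoint} with $y=x_\gamma$, together with
\eqref{eq:positive}, gives $N(d_\beta-d_\gamma)>2$. So the unit balls centred
in $D$ are pairwise disjoint.

Suppose that some $x\in X$ lies in none of them, and take $\alpha_0$ with
$x\in X_{\alpha_0}$. Then $x_\alpha$ precedes $x$ in the well-ordering for
every $\alpha\ge\alpha_0$. This gives $\cc$ distinct predecessors of $x$,
which is impossible.
\end{proof}

\begin{corollary}\label{cor:chebyshev}
There is an infinite-dimensional MLUR Banach space containing an infinite
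Chebyshev set whose distinct points are at distance greater than two.
\end{corollary}
\begin{proof}
In Theorem~\ref{thm:main}, each point of the space is at distance at most
one from exactly one element of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Suppose that $X$ is tiled by balls, and assume first that the norm is
G\^ateaux smooth. Let $x$ be a singular point of a tile $B$. We claim that
there are distinct tiles $B^k$ and singular points $x^k\in\partial B^k$ with
\begin{equation}\label{eq:flip}
 x^k\longrightarrow x,\qquad n_{B^k}(x^k)\xrightarrow{\,w^*\,}-n_B(x).
\end{equation}
Choose distinct tiles $B^k\ne B$ and points $y^k\in B^k$ with $y^k\to x$.
Take $g_k\in S_{X^*}$ with
\[
 g_k(x)\le\sup\nolimits_Bg_k\le\inf\nolimits_{B^k}g_k\le g_k(y^k).
\]
The outer terms differ by at most $\|x-y^k\|$. By \eqref{eq:smulyan},
$g_k\to n_B(x)$ in the weak-star topology. The Br\o ndsted--Rockafellar
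theorem, applied to $-g_k$ on $B^k$, gives for large $k$ points
$x^k\in\partial B^k$ with $\|x^k-y^k\|\to0$ and
$\|n_{B^k}(x^k)+g_k\|\to0$. By Lemma~\ref{lem:singular} with $z=x$, these
points may be taken singular. This proves the claim.

Fix a singular point $x_0$ of a tile $B_0$ and a vector $u$ with
$\langle n_{B_0}(x_0),u\rangle>1$. Using \eqref{eq:flip} and
\eqref{eq:smulyan} alternately, choose distinct tiles $B_n$, singular points
$x_n\in\partial B_n$, and decreasing closed balls $W_n$ with centres $x_n$
and radii $\eta_n\to0$, so that $(-1)^n\langle n_{B_n}(x_n),u\rangle>1$ and
\begin{equation}\label{eq:alternate}
 g\in S_{X^*},\quad \sup\nolimits_{B_n}g-g(x_n)\le\eta_n
 \quad\Longrightarrow\quad(-1)^ng(u)>1.
\end{equation}
By completeness, the balls $W_n$ have a common point $z$. Let $B'$ be a tile
containing $z$. For all large $n$ we have $B_n\ne B'$, so there is
$g_n\in S_{X^*}$ with
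\[
 g_n(x_n)\le\sup\nolimits_{B_n}g_n\le\inf\nolimits_{B'}g_n
 \le g_n(z)\le g_n(x_n)+\eta_n.
\]
By \eqref{eq:alternate}, $(-1)^ng_n(u)>1$. On the other hand,
\eqref{eq:smulyan} applied to $-g_n$ and $B'$ shows that $(g_n(u))$
converges. This is a contradiction.

Assume now that the norm is wLUR. It is then rotund, so two tiles share at
most one point. Let $Y\subset X$ be a two-dimensional subspace. If only
countably many tiles met $Y$, some line in $Y$ would avoid all points shared
by two tiles, and a long segment of this line would contradict
Sierpi\'nski's theorem. Hence there are $\rho>0$ and an uncountable family
$\mathcal S$ of tiles which meet $Y$ and have radii at least $\rho$. Pick
$x_B\in B\cap Y$ for $B\in\mathcal S$. Since $Y$ is second countable, after
discarding countably many tiles we may assume that every neighbourhood of
each $x_B$ contains $x_{B'}$ for uncountably many $B'\in\mathcal S$.

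If $B$ has centre $c_B$ and radius $r_B$, put $v_B=(c_B-x_B)/r_B$. Then
$\|v_B\|\le1$, and the ball with centre $x_B+\rho v_B$ and radius $\rho$
lies in $B$. Therefore
\[
 \|v_B-v_{B'}\|\ge2-\|x_B-x_{B'}\|/\rho\qquad(B\ne B').
\]
It follows that every $v_B$ has norm one, and that $v_{B'}\weakto-v_B$ as
$x_{B'}\to x_B$ with $B'\ne B$. Fix $B\in\mathcal S$ and $f\in X^*$ with
$f(v_B)>0$. There is an open neighbourhood $W$ of $x_B$ such that
$f(v_{B'})<0$ whenever $B'\ne B$ and $x_{B'}\in W$. Fix one such $B'$. If
$B''\notin\{B,B'\}$ and $x_{B''}\in W$ is close enough to $x_{B'}$, then
$f(v_{B''})>0$, a contradiction.
\end{proof}

\begin{remark}\label{rem:modulus}
The Hilbert-space term cannot be applied to $x$ itself, as it is in
\cite{DK}. Suppose that $\dim X\ge2$ and $\|x\|^2=q(x)^2+\|Sx\|_2^2$, where
$q$ is a norm and $S$ is an injective linear operator into a Hilbert space.
This norm is rotund. For unit vectors $v,v_n$ with $\|v-v_n\|\to2$, the
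parallelogram law gives $Sv_n\to-Sv$. The last part of the preceding proof
therefore works with $f=\langle S\,\cdot\,,Sv_B\rangle$, and there is no
tiling by balls. With the modulus, \eqref{eq:deficit} gives
\[
 N(e_\alpha+e_\beta)=N(e_\alpha-e_\beta)
 =2-\tfrac12\|\varphi_\alpha-\varphi_\beta\|_2^2\qquad(\alpha\ne\beta).
\]
By compactness of $Q$, the triangle inequality can thus be almost an
equality for both signs at once.
\end{remark}

\end{document}
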